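\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\prob}{P}
\DeclareMathOperator{\Var}{VAR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\mathfrak a}
\newcommand{\lb}{\mathfrak b}
\newcommand{\lc}{\mathfrak c}
\newcommand{\G}{\mathfrak G}
\newcommand{\tL}{\tilde L}
\numberwithin{equation}{section}

\begin{document}
\title[Convergence of Aligned Letter Pair Frequencies]{Convergence and Non-Convergence of Letter Pair Frequencies in Optimal Alignments of Random Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

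\begin{abstract}
Hauser and Matzinger proved that, for almost every scoring function, the letter pair frequencies of all optimal alignments of two i.i.d.\ sequences of length $n$ converge to one limit. We show that the error is of order at most $n^{-1/4}$, which removes the logarithm from the known rate. To do so we improve Alexander's bound $\sqrt{\ln n/n}$ on the bias of the mean score to the optimal order $1/\sqrt n$. We then show that the genericity hypothesis cannot be dropped. For weighted edit distances, all optimal alignments have asymptotically the same frequencies if and only if the reduced scores are linearly independent over the rationals. In this class the exceptional scoring functions are dense and have Hausdorff codimension exactly one. The proof rests on a pattern theorem for optimal alignments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Overview}
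Let $\A$ be a finite alphabet with at least two letters, and let $\A^*=\A\cup\{\G\}$, where $\G$ denotes a gap. The strings $X=X_1\dots X_n$ and $Y=Y_1\dots Y_n$ consist of independent letters with a common law $q$, which charges every letter. A \emph{random word} always means a string of such letters.

An alignment $\pi$ is a lattice path from $(0,0)$ to $(n,n)$. A diagonal step pairs two letters, a horizontal step pairs a letter of $X$ with a gap, and a vertical step pairs a gap with a letter of $Y$. The vector $\vec p_\pi$ lists the number of pairs of each type, divided by $n$. A scoring function is a map $S:\A^*\times\A^*\to\R$ with $S(\G,\G)=0$, and the score of $\pi$ is $n\langle S,\vec p_\pi\rangle$. We write $L_n(S)$ for the maximal score and put
\[
\lambda_n(S)=\frac{\E[L_n(S)]}{n},\qquad \lambda(S)=\lim_{n\to\infty}\lambda_n(S),\qquad
SET_n^*=\{\vec p_\pi:\pi\text{ is optimal}\}.
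\]
Call $S$ \emph{regular} if $SET_n^*$ converges almost surely to a deterministic point $\vec p_S$, and \emph{exceptional} otherwise. The main theorem of Hauser and Matzinger \cite[Theorem 3.2]{HM} says that almost every $S$ is regular. We study how fast the convergence is, and which $S$ are exceptional.

For the second question, define the \emph{reduced scores}
\[
S^\circ(\la,\lb)=S(\la,\lb)-S(\la,\G)-S(\G,\lb),\qquad \la,\lb\in\A,
\]
and let $\vec p^{\,\circ}_\pi\in\R^{\A\times\A}$ be the part of $\vec p_\pi$ that involves no gaps. Given the strings, this part determines $\vec p_\pi$, and the score of $\pi$ equals
\begin{equation}\label{reduced}
\sum_{i}S(X_i,\G)+\sum_j S(\G,Y_j)+n\langle S^\circ,\vec p^{\,\circ}_\pi\rangle .
\end{equation}
Let $\M$ be the set of all $S$ for which the \emph{cost}
\[
c(\la,\lb)=\tfrac12S(\la,\la)+\tfrac12S(\lb,\lb)-S(\la,\lb),\qquad\la,\lb\in\A^*,
\]
is positive for $\la\ne\lb$ and satisfies $c(\la,\lc)\le c(\la,\lb)+c(\lb,\lc)$. These are the weighted edit distances, which need not be symmetric. The set $\M$ is a convex cone with nonempty interior. It contains the longest common subsequence (LCS) and Levenshtein scoring functions.

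{\footnotesize For example, under LCS scoring the words $\la\lb$ and $\lb\la$ can be aligned optimally by pairing either the two letters $\la$ or the two letters $\lb$. This tie reflects the integer relation $S^\circ(\la,\la)-S^\circ(\lb,\lb)=0$. It was observed empirically in \cite{HM} that it occurs with positive frequency. We will prove the corresponding statement for every integer relation and every $S\in\M$.\par}

\subsection{Motivation and Earlier Work}

\subsubsection{Sequence Comparison}
A test of relatedness based on letter pair frequencies needs both a limit and an error bound for unrelated sequences. The best bound known to us is due to Hauser, Matzinger and Popescu \cite{HMP}. For generic symmetric $S$ and $T$, they show that the rescaled $T$-score of an $S$-optimal alignment converges at rate $(\ln n/n)^{1/4}$. The logarithm comes from the estimate $\lambda-\lambda_n=O(\sqrt{\ln n/n})$, proved for the LCS by Alexander \cite{Al} and for more general scores in \cite{LMT}.\footnote{Alexander's result is an upper bound. In \cite[Section 1.4]{HM} it is displayed with the inequality reversed.} Local uniqueness of optimal alignments was studied in \cite{HM2}, for binary strings with a small proportion of gaps, all in one string.

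\subsubsection{First Passage Percolation}
For independent edge weights, Bates \cite{Ba} proved generic convergence of empirical measures along geodesics. Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} showed that two atoms in the weight distribution make the time constant singular at a dense set of weight shifts. Jacquet \cite{Ja} proved that geodesics cross every valid pattern linearly often. The last two results use the modification method of van den Berg and Kesten \cite{BK}, and they are the models for Theorems \ref{criterion} and \ref{pattern} below.

\subsection{Summary of Main Results}
\begin{enumerate}
\item Theorem \ref{mean} gives $\lambda(S)-\lambda_n(S)\le C\|S\|_\infty/\sqrt n$ for every $S$, with an absolute constant $C$. No better order holds for all $S$.
\item Theorem \ref{rate} shows that for almost every $S$, all optimal alignments have frequencies within $\epsilon$ of $\vec p_S$, except with probability $Ce^{-\epsilon^4n/C}$.
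\item Theorem \ref{criterion} identifies, for every $S\in\M$, the directions in which $SET_n^*$ has macroscopic extent. All rational $S\in\M$ and all symmetric $S\in\M$ turn out to be exceptional. Theorem \ref{ident} shows that for regular $S\in\M$ the limit $\vec p_S$ determines $S^\circ$ up to scale. Both follow from the pattern theorem, Theorem \ref{pattern}.
\item Theorem \ref{variance} shows that $\Var[L_n(S)]=\Theta(n)$ for almost every pair $(S,q)$.
\end{enumerate}

\subsection{Key Ideas}
Alexander's method cuts a long alignment into pieces and pays $\ln n$ for recording each cut point. We record only a window that contains the cut point. Its width is read off from the limit shape, in such a way that the price per piece is bounded whatever that shape is. The points of a window are reached by a dyadic construction of the kind used in \cite{BSS1}. For first passage percolation, improvements of Alexander's logarithm under additional hypotheses, such as curvature or rotational invariance, appear in \cite{Al2,BSS2,Ga}.

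To create a pattern, we overwrite a block of $X$ with the part of $Y$ that it is aligned with. By the triangle inequality, no alignment gains more from this than the optimal one. We then write the pattern into the middle of the resulting perfect match, and count as in Kesten's pattern theorem \cite{Ke}.

\subsection{Key Difficulties}
Changing a letter changes a whole column of weights. A distant, nearly optimal alignment could therefore profit from our modification as much as the optimal one, and then overtake it. This cannot happen with independent weights. We exclude it by showing that at most positions there are only boundedly many nearly optimal routes (Proposition \ref{few}). The underlying principle is taken from \cite{HM2}: many competing alignments would make a resampling of letters too profitable.

Two questions remain open. We do not prove that \emph{every} $S\in\M$ with rationally independent reduced scores is regular. For such $S$ the set $SET_n^*$ is a single point, but we know that this point converges only outside countably many Lipschitz hypersurfaces. We also do not know the true rate in Theorem \ref{rate}. The letter frequencies of $X$ show that it cannot be better than $n^{-1/2}$.

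\section{Convergence of the Mean Score}

The letter $C$ denotes positive constants that may change from line to line. We use McDiarmid's inequality \cite{Mc} in the following form. If $Z$ is a function of $N$ independent variables, each of which can change it by at most $h$, then
\begin{equation}\label{mcd}
\E\bigl[e^{t(Z-\E Z)}\bigr]\le e^{Nh^2t^2/8},\qquad t\in\R .
\end{equation}
Hence $\Var[Z]\le Nh^2/4$, and each tail of $Z-\E Z$ beyond $x$ has probability at most $e^{-2x^2/(Nh^2)}$.

\begin{theorem}\label{mean}
There is an absolute constant $C$ such that the following hold for every $\A$, every $q$, every $S$ with $\|S\|_\infty\le1$, and every $n$.
\begin{itemize}
\item[a)] $0\le\lambda(S)-\lambda_n(S)\le C/\sqrt n$.
\item[b)] The variable $\xi_n(S)=\max_{k\le n}|L_k(S)-k\lambda(S)|$ satisfies $\prob[\xi_n(S)\ge(C+t)\sqrt n]\le e^{-t^2/4}$ for $t\ge0$.
\end{itemize}
\end{theorem}

The order in a) is attained. If $S(\la,\la)=1$ for one letter $\la$ and all other scores vanish, then $L_n$ is the minimum of two independent binomial variables, and $\lambda-\lambda_n\sim\sqrt{q_\la(1-q_\la)/(\pi n)}$.

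\begin{proof}
Index both sequences by $\Z$. For $x\le y$ in $\R^2$, let $L(x,y)$ be the optimal score of $(X_i)_{x_1<i\le y_1}$ and $(Y_j)_{x_2<j\le y_2}$. Put $|v|=v_1+v_2$ and $e_s=(s,1-s)$ for $s\in[0,1]$. For $x\le y\le z$ we have $L(x,z)\ge L(x,y)+L(y,z)$. Cutting an optimal alignment shows that equality holds for some $y$ with any prescribed value of $|y|$ between $|x|$ and $|z|$.

Replacing, adding or deleting a letter changes $L$ by at most $2$. By superadditivity, $g(v)=\lim_{t\to\infty}\E[L(0,tv)]/t$ exists and is concave, homogeneous and continuous on the closed quadrant. Moreover $\E[L(x,x+v)]\le g(v)+4$, and the left side varies by at most $4$ with $x$. Let
\[
D(t)=\sup\{g(v)-\E[L(x,x+v)]:\ x\in\R^2,\ v\ge0,\ |v|\le t\}.
\]
Trivially $0\le D(t)\le2t+2$. Since $\lambda_n\le\lambda=g(1,1)$, part a) follows from
\begin{equation}\label{Dbound}
D(t)\le C\sqrt t,\qquad t\ge1.
\end{equation}
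To prove this, fix $T$ and let $A=\sup_{1\le t\le T}D(t)/\sqrt t$. Put $\epsilon=2^{-16}$. Take a real $n\ge1/\epsilon$, set $m=\epsilon n$ and $n'=n+2m$, and assume $16n'\le T$.

\emph{Step 1: reaching a window.} Let $\ell$ be a linear form on $\R^2$ such that $\tilde g=g-\ell$ satisfies $\max_s\tilde g(e_s)=0$, and let $s_0$ be a maximizer. Put $\tL(x,y)=L(x,y)-\ell(y-x)$. The set of $s$ with $\tilde g(e_s)\ge-n^{-1/2}$ is an interval $[\alpha,\beta]$ of length $\delta>0$. By concavity,
\begin{equation}\label{penalty}
\tilde g(e_s)\le n^{-1/2}\bigl(1-|s-s_0|/\delta\bigr),\qquad 0\le s\le1 .
\end{equation}
Define
\[
W(x,t)=\{x+te_s:\alpha\le s\le\beta\},\qquad Z(x,t)=\inf_{y\in W(x,t)}\tL(x,y),
\]
and $\Gamma(t)=-\inf_x\E[Z(x,t)]$. For $t\le1$ we have $\Gamma(t)\le5$.

Let $1<t\le m$ and $x^\sigma=x+\frac t2e_\sigma$. Then $W(x,t)=W(x^\alpha,t/2)\cup W(x^\beta,t/2)$, so
\[
Z(x,t)\ge\min_{\sigma\in\{\alpha,\beta\}}\bigl(\tL(x,x^\sigma)+Z(x^\sigma,t/2)\bigr).
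\]
Each of the two variables has mean at least $-D(t)-tn^{-1/2}-\Gamma(t/2)$, and variance at most $2t+2\le4t$ by \eqref{mcd}. Hence $\Gamma(t)\le\Gamma(t/2)+(A+5)\sqrt t$, and
\[
\Gamma(m)\le\Gamma_0:=4(A+7)\sqrt m .
\]
The same argument, run backwards, gives $\E[\inf_{\alpha\le s\le\beta}\tL(y-me_s,y)]\ge-\Gamma_0$.

\emph{Step 2: coarse graining.} Let $\mu=\sup_{x,s}\E[\tL(x,x+n'e_s)]$. Cover the lines $|x|=in$ by the windows
\[
W_{i,j}=\{x:\ |x|=in,\ j\delta m\le x_1-ins_0\le(j+1)\delta m\},\qquad j\in\Z .
\]
For $\mathbf j=(j_0,\dots,j_k)$ with $j_0=0$, let $Z_{\mathbf j}$ be the supremum of $\sum_i\tL(x^{i-1},x^i)$ over all $0=x^0\le\dots\le x^k=kne_{s_0}$ with $x^i\in W_{i,j_i}$. We omit those $\mathbf j$ for which no such points exist. Then $\tL(0,kne_{s_0})=\max_{\mathbf j}Z_{\mathbf j}$.

Write two consecutive windows as $W_{i-1,j}=W(x^-,m)$ and $W_{i,j'}=\{y^+-me_s:\alpha\le s\le\beta\}$. For points $x\le y$ in these windows,
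\[
\tL(x,y)\le\tL(x^-,y^+)-\tL(x^-,x)-\tL(y,y^+).
\]
We have $y^+-x^-=n'e_s$ with $n'|s-s_0|\ge(|j'-j|-1)\delta m$. By \eqref{penalty}, the mean of $\tL(x^-,y^+)$ is at most $(8-\epsilon|j'-j|)\sqrt n$. It is also at most $\mu$. Averaging these two bounds and using Step 1, we get
\[
\E[Z_{\mathbf j}]\le\sum_{i=1}^k\Bigl(2\Gamma_0+\frac\mu2+4\sqrt n-\frac\epsilon2|j_i-j_{i-1}|\sqrt n\Bigr).
\]
The variable $Z_{\mathbf j}$ depends on at most $kn$ letters, each of which changes it by at most $2$. Jensen's inequality and \eqref{mcd} give
\[
\frac{\E[\tL(0,kne_{s_0})]}{\sqrt n}\le\ln\sum_{\mathbf j}\E\bigl[e^{Z_{\mathbf j}/\sqrt n}\bigr]
\le k\Bigl(\frac{2\Gamma_0+\mu/2}{\sqrt n}+\frac92+\ln\sum_{j\in\Z}e^{-\epsilon|j|/2}\Bigr).
\]
The left side is $o(k)$ as $k\to\infty$. Therefore $\mu\ge-\Xi$, where $\Xi=4\Gamma_0+C\sqrt n$ does not depend on $\ell$.

\emph{Step 3: closing the recursion.} Let $f(s)=\E[L(0,n'e_s)]$. Every affine function of $s$ has the form $n'\ell(e_s)+b$ with $\ell$ as in Step 1. If it dominates $f$, then $b\ge-\Xi-4$ by Step 2. So on $(0,1)$ the concave envelope of $f$ is at least $n'g(e_s)-\Xi-4$. Thus every $s\in(0,1)$ is a convex combination $p_1s_1+p_2s_2$ with
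\[
p_1f(s_1)+p_2f(s_2)\ge n'g(e_s)-\Xi-5 .
\]

To travel by $te_s$ with $t\le16n'$, go first by $p_1te_{s_1}$ and then by $p_2te_{s_2}$. Use pieces of length $n'$, and one shorter piece in each direction. A full piece in direction $s_l$ has mean score at least $f(s_l)-4$. A shorter one, of length $t'$, has mean score at least $t'g(e_{s_l})-D(n')\ge(t'/n')(f(s_l)-4)-D(n')$. The two axis directions are trivial, so
\[
D(16n')\le2D(n')+16(\Xi+9).
\]
Dividing by $4\sqrt{n'}$ gives
\[
\frac{D(16n')}{\sqrt{16n'}}\le\frac A2+64\sqrt\epsilon\,A+C=\frac34A+C .
\]
The values $t\in[1,T]$ that are not of the form $16n'$ are bounded by an absolute constant. Hence $A\le\frac34A+C$, which proves \eqref{Dbound}.

For b), let $\zeta_n=\min_{0\le k\le n}(L_k-k\lambda)$. Then $\zeta_{2n}\ge\min(\zeta_n,\,L_n-n\lambda+\zeta_n')$, where $\zeta_n'$ is the same function of the next $n$ letters of each string. By a) and \eqref{mcd}, $\E[\zeta_{2n}]\ge\E[\zeta_n]-C\sqrt n$. So $\E[\zeta_n]\ge-C\sqrt n$ for powers of two, and by monotonicity for all $n$. Also $L_k-k\lambda\le L_n-n\lambda-\zeta_n''$ for $k\le n$, where $\zeta_n''$ belongs to the reversed strings. Hence $\E[\xi_n]\le C\sqrt n$, and \eqref{mcd} gives b).
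\end{proof}

\section{Point Convergence}

We use two classical facts about a finite convex function on a Euclidean space. Its points of non-differentiability are covered by countably many Lipschitz hypersurfaces \cite{Za}. At almost every point it has a second order Taylor expansion (Alexandrov's theorem, see \cite{EG}). Part a) of the next theorem only combines the first fact with the convexity argument of \cite{HM}. The new content is in b).

\begin{theorem}\label{rate}\hfill
\begin{itemize}
\item[a)] The exceptional scoring functions are covered by countably many Lipschitz hypersurfaces.
\item[b)] For almost every $S$ there is a constant $C$ such that $\rho_n=\max\{\|\vec p-\vec p_S\|:\vec p\in SET_n^*\}$ satisfies
\[
\prob[\rho_n>\epsilon]\le Ce^{-\epsilon^4n/C}\qquad\text{for all }n\ge1,\ \epsilon>0 .
\]
In particular $\E[\rho_n]=O(n^{-1/4})$. Almost surely, $\rho_n=O((\ln\ln n/n)^{1/4})$.
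\end{itemize}
\end{theorem}

\begin{proof}
The function $\lambda$ is convex and Lipschitz. Let $e$ be a coordinate vector or its negative, let $0<h\le1$, and let $\pi$ be optimal for strings of length $k\in[n/2,n]$. Then $L_k(S)+hk\langle e,\vec p_\pi\rangle\le L_k(S+he)$, so
\begin{equation}\label{quot}
\langle e,\vec p_\pi\rangle\le\frac{\lambda(S+he)-\lambda(S)}h+\frac{2\xi_n(S)+2\xi_n(S+he)}{hn}.
\end{equation}
If $\lambda$ is differentiable at $S$, let $n\to\infty$ and then $h\to0$. By Theorem \ref{mean} b), $S$ is regular with $\vec p_S=\nabla\lambda(S)$. This proves a).

For almost every $S$, the first term on the right of \eqref{quot} is at most $\langle e,\vec p_S\rangle+Ch$. By Theorem \ref{mean} b), the second is at most $4h$ for every $e$, except with probability $Ce^{-h^4n/C}$. Hence
\[
\prob\Bigl[\max_{n/2\le k\le n}\rho_k>Ch\Bigr]\le Ce^{-h^4n/C}.
\]
Since $\rho_n$ is bounded, this gives the tail bound. For the last claim, let $n$ run through the powers of two, take for $h$ a large multiple of $(\ln\ln n/n)^{1/4}$, and apply the Borel--Cantelli lemma.
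\end{proof}

The proof works in any linear subspace of scoring functions if $\vec p_\pi$ is replaced by its projection onto that subspace. The symmetric functions give the setting of \cite{HMP}.

We turn to the exceptional set. Let $\mathcal R_S\subset\R^{\A\times\A}$ be the real span of the integer matrices $\Delta$ with $\langle S^\circ,\Delta\rangle=0$.

\begin{theorem}\label{criterion}
Let $S\in\M$, and let $Q_n$ be the convex hull of $\{\vec p^{\,\circ}_\pi:\pi\text{ is optimal}\}$.
\begin{itemize}
\item[a)] The set $Q_n$ lies in a translate of $\mathcal R_S$. For every $\delta>0$ there is $\epsilon>0$ such that for all large $n$, with probability at least $1-\delta$, it contains a ball of radius $\epsilon$ of that translate.
\item[b)] If the $|\A|^2$ reduced scores are linearly independent over $\mathbb Q$, then $SET_n^*$ is always a single point. Otherwise $\limsup_n\diam SET_n^*>0$ almost surely, and $S$ is exceptional.
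\end{itemize}
Consequently the exceptional set is dense in $\M$, and it has Hausdorff codimension exactly one in every nonempty open subset of $\M$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{reduced}. Choose a basis $\Delta_1,\dots,\Delta_r$ of $\mathcal R_S$ consisting of integer matrices. By Lemma \ref{tie}, for each $j$ there are words $u_j,v_j$ with two optimal alignments whose letter pair counts differ by $\Delta_j$. By Theorem \ref{pattern} there is $\epsilon'>0$ such that, for large $n$ and with probability at least $1-\delta$, for each $j$ some optimal alignment has at least $\epsilon'n$ disjoint stretches that align $u_j$ with $v_j$.

On all these stretches we may use the first alignment of $u_j$ and $v_j$, or on all of them the second. So $Q_n$ contains a translate of the segment $[0,\epsilon']\Delta_j$. Being convex, it contains the Minkowski average of these $r$ segments, which is a parallelepiped of fixed shape. This proves a).

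If $\mathcal R_S\neq\{0\}$, then by a) and Fatou's lemma, $\diam SET_n^*\ge\epsilon$ infinitely often with probability at least $1-\delta$. As $\delta$ is arbitrary, b) follows. Thus the exceptional set contains the intersection of $\M$ with each hyperplane $\langle S^\circ,\Delta\rangle=0$, where $\Delta\ne0$ is an integer matrix. The union of these hyperplanes is dense. Theorem \ref{rate} a) gives the matching upper bound on the dimension.
\end{proof}

{\footnotesize A pair with negative reduced score is never used. Raising its reduced score to zero only allows it to take the place of two gaps. So if $S$ belongs to $\M$ after this change, then b) holds with the list of reduced scores restricted to the nonnegative ones. In particular, consider any scheme with one match score, one smaller mismatch score, and one gap score below half the match score. It is exceptional whatever these three numbers are, because $S^\circ(\la,\la)=S^\circ(\lb,\lb)$.\par}

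\begin{theorem}\label{ident}
Let $S$ and $T$ be regular, with $S\in\M$. Then $\vec p_S=\vec p_T$ if and only if $T^\circ$ is a positive multiple of $S^\circ$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{reduced}. Regularity implies that $S^\circ$ and $T^\circ$ are nonzero. If they are not positive multiples of each other, there is an integer matrix $\Delta$ with $\langle S^\circ,\Delta\rangle>0>\langle T^\circ,\Delta\rangle$. Take $\pi_1,\pi_2$ from Lemma \ref{tie}. Then $\pi_1$ is $S$-optimal. By Theorem \ref{pattern}, with probability at least $1/2$ some $S$-optimal alignment contains $\epsilon n$ copies of $\pi_1$. Replacing them by $\pi_2$ raises the $T$-score by a constant times $n$. Hence $\langle T,\vec p_T\rangle>\langle T,\vec p_S\rangle$.
\end{proof}

\section{Patterns in Optimal Alignments}\label{sec:pattern}

In this section and in the appendices, $S\in\M$. The optimal alignments of two words $x,y$ are then those of least total cost, and we call this least cost $d(x,y)$. For all words,
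\begin{equation}\label{metric}
d(x,z)\le d(x,y)+d(y,z),\qquad d(wxw',wyw')=d(x,y).
\end{equation}
The inequality follows by composing alignments. For the identity, remove common end letters one at a time. If the two copies of such a letter $\la$ are not paired with each other, they occur in pairs $(\lb,\la)$ and $(\la,\lc)$ with $\lb$ or $\lc$ a gap. These pairs can be replaced by $(\lb,\lc)$ at no extra cost.

Let $\gamma=-g$, where $g$ is the limit function for the scoring function $-c$. It is convex and homogeneous. By superadditivity and \eqref{Dbound}, independent random words $x,y$ of lengths $k,l$ satisfy
\begin{equation}\label{gamma}
\gamma(k,l)\le\E[d(x,y)]\le\gamma(k,l)+C\sqrt{k+l}.
\end{equation}
Put $U(x)=\sum_ic(x_i,\G)$ and $V(x)=\sum_ic(\G,x_i)$, and let $\bar U,\bar V$ be their means per letter. The mean cost of adjusting a length from $k$ to $l$ is
\[
\tau(k,l)=\bar U\,(k-l)^++\bar V\,(l-k)^+ .
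\]
Applying \eqref{metric} with one of $x,y$ a prefix of the other gives
\begin{equation}\label{tau}
\gamma(k,l')\le\tau(k,l)+\gamma(l,l').
\end{equation}

A \emph{factor} is a contiguous subword, and $X_I$ is the factor with index set $I$. We write $\pi(i)$ for the least $j$ such that $(i,j)$ is a vertex of $\pi$. The factor $Y_{(\pi(i),\pi(i')]}$ is said to \emph{face} the interval $(i,i']$.

\begin{theorem}\label{pattern}
Let $S\in\M$, and let $u,v$ be words, not both empty. Let $N(X,Y)$ be the largest number of non-overlapping stretches of one optimal alignment, each of which aligns a factor $u$ of $X$ with a factor $v$ of $Y$. Then
\[
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \prob[N(X,Y)\le\epsilon n]=0 .
\]
\end{theorem}

The main tool is the following proposition, proved in Section \ref{sec:ld}. Given $K\ge0$, let $\cP$ be the set of alignments of cost at most $d(X,Y)+K$. Call their vertices \emph{marked}. Given an integer $b$ and a power of two $R$, the \emph{window} of $i\in\Z$ consists of the interval $[lR,(l+1)R)$ that contains $i$ and of $b$ further such intervals on each side. A property of tuples of words of length $(2b+1)R$ is \emph{likely} if, for large $R$, independent random words fail it with probability at most $e^{-R/C}$.

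\begin{proposition}\label{few}
For every $K\ge0$ and $\delta>0$ there are integers $M,r$ and a random set $\cU\subset\Z$ with $\limsup_n\E|\cU|/n\le\delta$, such that the following hold.
\begin{itemize}
\item[a)] If $i\notin\cU$, then column $i$ contains at most $Mr$ marked vertices. For each power of two $R\ge r$, any two vertices of one path of $\cP$ in columns $i$ and $i+R$ differ in height by at most $2MR$.
\item[b)] Fix $a,b$ and a likely property of $a+1$ words. Consider the $i\notin\cU$ for which there are marked vertices $(i,j_1),\dots,(i,j_a)$ such that the $j_l$ have disjoint windows, and the property fails for $X$ on the window of $i$ and $Y$ on the windows of the $j_l$. For large $R\le n$, the expected number of such $i$ is at most $Cn/R$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{pattern}]
Apply the proposition with $K=d(u,v)+d(v,u)$ and some $\delta<1/8$. Let $\Lambda$ be the interval of Lemma \ref{slopes}. Choose $\theta>0$ such that $\rho\ge\theta$ and $\gamma(1,\rho)-\tau(1,\rho)\ge\theta$ whenever $\dist(\rho,\Lambda)\le\theta$. Take $b=2M+1$. By Lemma \ref{aperiodic}, \eqref{gamma} and \eqref{mcd}, the following properties are likely.
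\begin{itemize}
\item[(P1)] For $a=1$: every factor $w$ of the $Y$-window with $|w|\ge\theta R/4$ contains $v$ as a factor, and every alignment of $w$ with a factor of the same window at cost below $\kappa|w|$ pairs some position with itself.
\item[(P2)] For $a=2$: any factors $x,z$ of two different words among the three satisfy $|d(x,z)-\gamma(|x|,|z|)|\le\theta R/4$.
\end{itemize}

\emph{Step 1: good blocks.} Fix an optimal alignment $\pi_0$. For $0\le i\le n-R$, let $I=(i,i+R]$, and let $Y_J$ face $I$ under $\pi_0$. Call $(i,R)$ \emph{good} if
\begin{itemize}
\item[(G1)] $i\notin\cU$ and $i+R\notin\cU$;
\item[(G2)] $\dist(|J|/R,\Lambda)\le\theta$;
\item[(G3)] $i$ is not counted in Proposition \ref{few} b) for (P1) or (P2);
\item[(G4)] for $i'\in\{i,i+R\}$, no marked vertex $(i',j)$ has $\sqrt R\le|j-\pi_0(i')|\le R^2$.
\end{itemize}
We use $T=\lceil2Mr/\delta\rceil$ scales $R_1,\dots,R_T$, where $R_1$ is a large power of two and $R_{h+1}=R_h^5$. The ranges in (G4) are disjoint, so a column outside $\cU$ violates (G4) for at most $Mr$ scales. Hence for one of the scales, at most $\delta(n+1)$ indices satisfy (G1) and fail (G4).

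At each scale, (G1) fails for at most $2|\cU|$ indices. If $R_1$ is large, the expected number of pairs $(i,R_h)$ that fail (G2) or (G3) is at most $\delta n$ for large $n$. This follows from Proposition \ref{few} b) and from Lemma \ref{typical}, applied to each residue class of $i$ modulo $R_h$. By Markov's inequality, for large $n$ there are at least $n/2$ good pairs with probability at least $1-16\delta$. From now on, constants may depend on the scales.

\emph{Step 2: the modification.} Let $(i,R)$ be good, and write $X=x^-X_Ix^+$. By (G2) and (P1) we can write $Y_J=w_1vw_2$ with $|w_1|,|w_2|\ge\theta R/4$. Define
\[
X'=x^-\,w_1uw_2\,x^+ .
\]
Let $\pi'$ be \emph{any} optimal alignment of $X'$ and $Y$, and let $z=Y_{(j,j']}$ face the new block. Let $\beta$ be the cost of $\pi'$ outside this block, and $\beta_0$ the cost of $\pi_0$ outside $I$. Optimality of $\pi'$ gives
\begin{equation}\label{opt}
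\beta+d(w_1uw_2,z)\le\beta_0+d(u,v).
\end{equation}
By \eqref{metric}, this implies $\beta+d(Y_J,z)\le\beta_0+K$.

Let $\pi$ be the alignment of $X$ and $Y$ that follows $\pi'$ outside the block and aligns $X_I$ optimally with $z$. Its cost satisfies
\begin{equation}\label{chain}
d(X,Y)\le\beta+d(X_I,z)\le\beta+d(Y_J,z)+d(X_I,Y_J)\le d(X,Y)+K .
\end{equation}
So $\pi\in\cP$, the vertices $(i,j)$ and $(i+R,j')$ are marked, and
\begin{equation}\label{twin}
d(X_I,z)\ge d(X_I,Y_J)+d(Y_J,z)-K .
\end{equation}

Suppose that $|j-\pi_0(i)|$ or $|j'-\pi_0(i+R)|$ exceeds $R^2$. Since $|z|,|J|\le2MR$, the windows of $j$ and $\pi_0(i)$ are then disjoint, and they contain $z$ and $Y_J$. Now (P2), \eqref{twin} and (G2) give
\begin{align*}
\gamma(R,|z|)&\ge\gamma(R,|J|)+\gamma(|J|,|z|)-\tfrac34\theta R-K\\
&\ge\tau(R,|J|)+\gamma(|J|,|z|)+\tfrac14\theta R-K .
\end{align*}
For large $R_1$ this contradicts \eqref{tau}. By (G4), both ends of $z$ therefore lie within $\sqrt R$ of those of $Y_J$.

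It follows that $d(w_1uw_2,z)\le K+2\|c\|_\infty\sqrt R<\kappa\theta R/4$. By (P1), $\pi'$ pairs some letter of $w_1$ with its original in $Y_J$, and likewise some letter of $w_2$. By \eqref{metric}, the part of $\pi'$ between these two pairs costs exactly $d(u,v)$. This has two consequences.
\begin{itemize}
\item[(i)] This part can be changed, without loss of optimality, so that it aligns $u$ with $v$.
\item[(ii)] We have $d(Y_J,z)\le d(w_1uw_2,z)-d(u,v)$. By \eqref{opt}, the chain \eqref{chain} then holds with $0$ in place of $K$, so $\pi$ is optimal. As $\pi$ and $\pi'$ agree up to boundedly many steps, $N(X',Y)\le N(X,Y)+C$.
\end{itemize}

\emph{Step 3: counting.} Let $\Omega_0$ be the set of $(X,Y)$ that have at least $n/2$ good pairs and satisfy $N(X,Y)\le\epsilon n$. Consider the map $(X,Y,i,R)\mapsto(X',Y)$, for $(X,Y)\in\Omega_0$ and $(i,R)$ good. The length of $X'$ is within $C$ of $n$. The probability of the word $X$ is at most $C$ times that of $X'$ among words of its own length.

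Suppose that an image $(X',Y)$ arises from $t$ different values of $i$. At least $t/C$ of the corresponding blocks of $X'$ are disjoint. Applying (i) to them in turn gives $N(X',Y)\ge t/C$, so $t\le C(\epsilon n+1)$ by (ii). For each $i$ there are at most $C$ preimages. Summing over all images, we find
\[
\frac n2\prob[\Omega_0]\le C(\epsilon n+1).
\]
Thus $\limsup_n\prob[N(X,Y)\le\epsilon n]\le16\delta+C\epsilon$, where $C$ does not depend on $\epsilon$. Let $\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\section{Fluctuation of the Optimal Score}

In \cite[Theorem 4.2]{HM}, linear growth of the variance is deduced from an inequality for $\vec p_S$. Because Theorem \ref{mean} has no logarithm, it yields a different criterion, which holds generically. We write $\lambda(S,q)$ to show the dependence on the letter law.

\begin{theorem}\label{variance}
Let $S$ be any scoring function. If $\lambda(S,\cdot)$ has a nonzero one-sided directional derivative at $q$, then $\Var[L_n(S)]=\Theta(n)$ as $n\to\infty$. This is the case for almost every pair $(S,q)$.
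\end{theorem}

\begin{proof}
The upper bound is \eqref{mcd}. Let $e$ be the direction in question, and put $q'=q+Ae/\sqrt n$. By Theorem \ref{mean} a), applied to both laws, $|\E_{q'}[L_n]-\E_q[L_n]|\ge\sqrt n$ for a large fixed $A$ and all large $n$. The left side is the absolute covariance of $L_n$ with the likelihood ratio. That ratio has second moment $(1+A^2n^{-1}\sum_\la e_\la^2/q_\la)^{2n}\le C$, so the Cauchy--Schwarz inequality gives $\Var[L_n]\ge n/C$.

By coupling the letters, $\lambda(S,\cdot)$ is Lipschitz, hence differentiable almost everywhere. Adding $t$ to all scores $S(\la,\cdot)$, for one letter $\la$, adds $tq_\la$ to $\lambda$. This preserves differentiability at $q$, and the gradient vanishes for at most one $t$. Fubini's theorem completes the proof.
\end{proof}

\section{Appendix: Geometry of the Edit Distance}

Define two further costs,
\[
c_U(\la,\lb)=c(\la,\lb)+c(\lb,\G)-c(\la,\G),\qquad c_V(\la,\lb)=c(\G,\la)+c(\la,\lb)-c(\G,\lb).
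\]
Both are nonnegative and have the same optimal alignments as $c$. Their minima are
\[
d_U(x,y)=d(x,y)-U(x)+U(y),\qquad d_V(x,y)=d(x,y)+V(x)-V(y).
\]
Under $c_U$, horizontal steps are free and vertical steps are not, so $d_U(x,y)=0$ if $y$ is a subsequence of $x$. Under $c_V$ the roles are reversed. The corresponding limit functions $\gamma_U,\gamma_V$ are convex and nonnegative, and $\gamma-\tau=\min(\gamma_U,\gamma_V)$.

\begin{lemma}\label{slopes}
Fix a linear form $\ell\le\gamma$ with $\ell(1,1)=\gamma(1,1)$. Then $\Lambda=\{\rho\ge0:\gamma(1,\rho)=\ell(1,\rho)\}$ is a compact subinterval of $(0,\infty)$, and $\gamma(1,\rho)>\tau(1,\rho)$ on $\Lambda$. In particular $\gamma(1,1)>0$. Moreover, $\gamma_V(1,\rho)=\gamma_U(\rho,1)=0$ for large $\rho$.
\end{lemma}

\begin{proof}
Let $\phi(\rho)=\gamma_V(1,\rho)$, a convex nonincreasing function. Say that a letter $\lb$ \emph{accepts} a letter $\la$ if $c_V(\la,\lb)=0$. Every letter accepts itself. Since $c_V(\la,\lb)+c_V(\lb,\la)>0$ for $\la\neq\lb$, we can fix letters $\la,\lb$ such that $\lb$ does not accept $\la$.

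The greedy rule pairs each letter of $X$ with the next letter of $Y$ that accepts it. It uses the shortest prefix of $Y$ that allows zero $c_V$-cost. The numbers of letters used in successive rounds are i.i.d., with exponential tails and some mean $\rho_+>1$. So $\phi(\rho)=0$ for $\rho\ge\rho_+$.

Let $\rho<\rho_+$. If words of lengths $n$ and $\lfloor\rho n\rfloor$ have $d_V\le\epsilon n$, then the greedy rule succeeds after at most $C\epsilon n$ letters of $X$ are removed. For each fixed set of removed positions this has exponentially small probability, uniformly for small $\epsilon$. A union bound gives $\phi(\rho)>0$.

Now cut $X$ into blocks of length $k+1$ and modify the rule. If a block equals $\la\lb^k$ and the next $k$ letters of $Y$ are $\lb^k$, pair these letters with the $\lb^k$ of the block, and pair $\la$ with a gap. This happens with probability $p_k=q_\la q_\lb^{2k}$, and it uses $k$ letters where the greedy rule needs at least $2k+1$. The rule inspects only letters that it uses up, so the blocks remain independent. Hence $\phi(\rho_+-p_k)\le Cp_k/k$, and the left derivative of $\phi$ at $\rho_+$ is zero.

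Since $\phi(1)>0$, the function $\phi$ is not affine on $[1,\rho_+]$. It is affine on the closed interval $\Lambda$, which contains $1$. So $\Lambda\subset[0,\rho_+)$, and $\gamma_V(1,\cdot)>0$ on $\Lambda$. Exchanging the two strings gives the same statements for $\gamma_U$. As $\gamma_U(1,0)=0$, this also excludes $\rho=0$.
\end{proof}

Call a pair of words $(x,z)$ with $|x|=k$ \emph{$\eta$-typical} if
\begin{gather*}
\dist(|z|/k,\Lambda)\le\eta,\qquad d(x,z)\ge\gamma(k,|z|)-\eta k,\\
\E[d(w,z)]\le\gamma(m,|z|)+\eta k\quad\text{for a random word $w$ of any length $m\le2k$.}
\end{gather*}

\begin{lemma}\label{typical}
Fix $\eta>0$. Align random words $X,Y$ of lengths $n',n$ optimally, where $|n'-n|\le k$. Take any deterministic family of disjoint intervals $I\subset(0,n']$ of length $k$. Let $F$ be the number of these for which $X_I$ and the factor facing $I$ are not $\eta$-typical. Then $\lim_{k\to\infty}\limsup_{n\to\infty}k\E[F]/n=0$, uniformly in the family.
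\end{lemma}

\begin{proof}
Cutting the path at the ends of the intervals gives at most $2n/k+3$ boxes, in one of at most $\exp(Cn\ln k/k)$ ways. For a fixed cutting, the sum of the least costs of the boxes has mean at least $\sum\gamma(\text{box})$, where $\gamma$ is evaluated at the side lengths. Also $d(X,Y)=\ell(n',n)+o(n)$ in probability. By \eqref{mcd} and a union bound, with probability tending to one the actual cutting satisfies
\[
\sum(\gamma-\ell)(\text{box})\le Cn\sqrt{\ln k/k}.
\]
All terms are nonnegative. By convexity, a box of width $k$ that violates the slope condition contributes at least $k/C$. So there are at most $C(n/k)\sqrt{\ln k/k}$ such boxes.

For a fixed cutting, the boxes that satisfy the slope condition violate the other two conditions independently. By \eqref{gamma} and \eqref{mcd}, each does so with probability at most $e^{-k/C}$. A second union bound shows that, with probability tending to one, at most $Cn\ln k/k^2$ of them do.
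\end{proof}

\begin{lemma}\label{aperiodic}
There is $\kappa>0$ such that for each $\zeta>0$ and all large $R$, a random word of length $R$ has the following property with probability at least $1-e^{-R/C}$. Every alignment of a factor of length $h\ge\zeta R$ with any factor, at cost below $\kappa h$, pairs some position with itself.
\end{lemma}

\begin{proof}
Let $q_*=\max_\la q_\la<1$. Such an alignment has at most $\kappa h/c_{\min}$ steps of positive cost, where $c_{\min}$ is the least positive value of $c$. If $\kappa$ is small and $h$ is large, there are at least $h/2$ free steps, and at most $q_*^{-h/4}$ choices for the path together with its set of free steps. The free steps force equalities between letters, along an increasing partial map of positions. If this map has no fixed point, the equalities form a forest, and they all hold with probability at most $q_*^{h/2}$. Sum over $h$ and over the two starting positions.
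\end{proof}

\begin{lemma}\label{tie}
For every $\Delta\in\Z^{\A\times\A}$ there are nonempty words $u,v$ with alignments $\pi_1,\pi_2$, such that the letter pair counts of $\pi_1$ minus those of $\pi_2$ equal $\Delta$, and the better of $\pi_1,\pi_2$ is optimal.
\end{lemma}

\begin{proof}
Let $E_{\la\lb}$ be the matrix units, and put $E_{\G\lb}=0$. The matrices $E_{\la\lb}-E_{\lb\lb}$, with $\la\in\A^*$, $\lb\in\A$ and $\la\neq\lb$, generate $\Z^{\A\times\A}$. So there are finite lists $D_1,D_2$ of such pairs $(\la,\lb)$ for which $\Delta$ is the sum of these matrices over $D_1$ minus their sum over $D_2$.

Choose a small $\zeta\le1/3$, then a large $k$, then a large $R$. Take a word $p$ of length $R$ that has the property of Lemma \ref{aperiodic} and contains every letter in every factor of length at least $\zeta R$. Form $p_l$ from $p$ by replacing, for each $(\la,\lb)\in D_l$, one letter $\lb$ by $\la$, or deleting it if $\la=\G$. Leave at least $\zeta R$ letters between any two altered places.

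The natural alignment of $p_l$ with $p$ is optimal. Indeed, an optimal alignment has cost bounded independently of $R$, so it pairs some position with itself between any two consecutive altered places. Now apply \eqref{metric} to each piece.

Put $u=p_1p^kp_2$ and $v=p^{k+1}$. Let $\pi_1$ align $p_1p^k$ with $v$ in the natural way, and $p_2$ with gaps. Let $\pi_2$ align $p_1$ with gaps, and $p^kp_2$ with $v$. Their counts differ by $\Delta$, and the $c_U$-cost of $\pi_l$ is $d_U(p_l,p)$.

Let $\pi$ be optimal. Its $c_U$-cost is bounded, and hence so is its number of vertical steps. Its $c$-cost is at most $CR$, with $C$ independent of $k$. So one of the $k$ copies of $p$ in $u$, say the $h$-th, is aligned at cost at most $CR/k$. As $k$ is large, the factor facing it meets at most three periods of $v$, and at least a third of the copy is aligned within a single period. By Lemma \ref{aperiodic}, $\pi$ pairs a position of the $h$-th copy with the same position of some period of $v$, say the $h'$-th.

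Since there are only boundedly many vertical steps before and after this pair, $h'\in\{h,h+1\}$. If $h'=h+1$, then the part of $\pi$ before the pair aligns $p_1w$ with $pw$ for some word $w$. By \eqref{metric}, its $c_U$-cost is at least $d_U(p_1,p)$. If $h'=h$, then the part after the pair likewise has $c_U$-cost at least $d_U(p_2,p)$. As $c_U\ge0$, one of $\pi_1,\pi_2$ is at least as good as $\pi$.
\end{proof}

\section{Appendix: Large Deviations for Nearly Optimal Alignments}\label{sec:ld}

We prove Proposition \ref{few} in three stages. Lemma \ref{unstable} says that resampling a block is rarely very profitable. Lemmas \ref{rows} and \ref{unlucky} say that nearly optimal alignments see typical words as long as there are few of them. Finally we show that, at the largest scale where they become numerous, they make resampling very profitable.

Since $\gamma(1,1)>0$, we can fix a power of two $\sigma\le1/2$ such that $\tau(1,1+\sigma)+\tau(1+\sigma,\rho)\le\gamma(1,\rho)$ for $|\rho-1|\le\sigma$. Then for all $m>0$ and $y\ge0$,
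\begin{equation}\label{sigma}
\tau(m,k)+\tau(k,y)\le\gamma(m,y)\qquad\text{for some }k\in\{m-\sigma m,\ m+\sigma m\}.
\end{equation}
Indeed, if $|y-m|\ge\sigma m$, we can take $k$ between $m$ and $y$ and use $\tau\le\gamma$.

Let $m$ be a large power of two. In this section a \emph{block} is an interval $I=(lm,(l+1)m]\subset(0,n]$. Let $X^{I,w}$ be $X$ with $X_I$ replaced by $w$. Call $I$ \emph{unstable} if, for one of the two values $k=m\pm\sigma m$, an independent random word $w$ of length $k$ satisfies
\begin{equation}\label{gain}
d(X^{I,w},Y)\le d(X,Y)-\tau(m,k)+\eta m
\end{equation}
with probability at least $1/2$, given $X$ and $Y$.

\begin{lemma}\label{unstable}
There is $\eta>0$ such that the expected proportion of unstable blocks tends to zero when $n\to\infty$ and then $m\to\infty$.
\end{lemma}

\begin{proof}
Let $y/k\in\Lambda$. If $k>m$, then $\gamma_V(m,y)<\gamma_V(k,y)$, because $\gamma_V(\cdot,y)$ is convex, vanishes at $0$ and is positive at $k$. If $k<m$, then $\gamma_U(m,y)<\gamma_U(k,y)$, because $\gamma_U(\cdot,y)$ is convex, is positive at $k$ and vanishes for large arguments. In both cases $\gamma(m,y)-\gamma(k,y)<\tau(m,k)$. By homogeneity and compactness there is $\eta>0$ such that
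\[
\gamma(m,y)-\gamma(k,y)\le\tau(m,k)-6\eta m\qquad\text{whenever }\dist(y/k,\Lambda)\le\eta .
\]

The words $X^{I,w}$, $Y$ and $X_I$ are independent random words. Align the first two optimally by a fixed rule, and let $z$ face $w$. Then $d(X,Y)-d(X^{I,w},Y)\le d(X_I,z)-d(w,z)$. If $(w,z)$ is $\eta$-typical, then by \eqref{mcd} the right side is at most
\[
\gamma(m,|z|)-\gamma(k,|z|)+2\eta k+\eta m\le\tau(m,k)-2\eta m,
\]
except with probability $e^{-m/C}$. In that case \eqref{gain} fails.

Hence the probability that $I$ is unstable is at most twice the sum, over both values of $k$, of $e^{-m/C}+\prob[(w,z)\text{ is not $\eta$-typical}]$. Sum over the blocks, and apply Lemma \ref{typical} to the intervals $(lm,lm+k]$, for even and odd $l$ separately.
\end{proof}

Fix an integer $H$ so large that, for large $R$, a random word of length $R/4$ contains every word of length $\lceil R/H\rceil$ as a subsequence, except with probability $e^{-R/C}$. This is possible because it suffices to find $\lceil R/H\rceil$ disjoint factors that each contain the whole alphabet.

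Let $M$ be an integer, and let $n^*\le2n$ be the least power of two above $n$. Consider dyadic intervals $B=[lR,(l+1)R)\subset[0,n^*)$, where $R$ is a power of two. We write $tB$ for the concentric interval of length $tR$. A dyadic square $B\times B'$ is \emph{occupied} if it contains a marked vertex. We call $B$
\begin{itemize}
\item \emph{crowded} if more than $M$ squares $B\times B'$ are occupied;
\item \emph{flat} if $(l+1)R\le n$ and $\pi((l+1)R)-\pi(lR)\le R/H$ for some $\pi\in\cP$;
\item \emph{bad} if it is crowded or flat;
\item \emph{tame} if there is no longer bad interval $B''$ with $B\subset9B''$.
\end{itemize}
The parent of a tame interval is not crowded, so at most $2M$ squares above a tame interval are occupied. The next lemma gives a similar bound for rows, which prevents one atypical piece of $Y$ from affecting many columns.

\begin{lemma}\label{rows}
There is $M'=M'(M,H)$ such that for every dyadic $B'$, at most $M'$ squares $B\times B'$ with $B$ tame are occupied.
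\end{lemma}

\begin{proof}
Let $R=|B'|$, and choose a marked vertex in each such square. Consider the set of their columns. Repeatedly bisect its range and keep the half with more points. Each step at least halves the diameter and at most halves the number of points. In a set of diameter $t$, each point has another point at distance between $t/2$ and $t$.

Put $\Theta=100HM$. If the number of squares exceeds a suitable $M'$, we thus find a chosen vertex $(i_0,j_0)$ and $2M+1$ others whose horizontal distances $t_k$ from it satisfy $t_k\ge\Theta t_{k+1}$ and $t_{2M+1}\ge\Theta R$.

Follow a path of $\cP$ from the $k$-th vertex to a vertex $(i_0,j_k)$. Let $R'$ be the power of two with $2R'\le t_k<4R'$. This piece of path lies above at most five dyadic intervals of length $R'$, and it crosses one of them completely. None of them is bad, because $i_0$ lies in a tame interval of length $R<R'$. So the height of the piece is between $R'/H$ and $5MR'$, and
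\[
t_k/(5H)\le|j_k-j_0|\le4Mt_k .
\]
These ranges are more than $R$ apart. We obtain $2M+1$ occupied squares above one tame interval, a contradiction.
\end{proof}

Fix $a,b$ and a likely property of $a+1$ words, and write $\hat B=(2b+1)B$. Call a tame interval $B$ \emph{unlucky} if there are occupied squares $B\times B_1,\dots,B\times B_a$ such that the $\hat B_l$ are disjoint and $(X_{\hat B},Y_{\hat B_1},\dots,Y_{\hat B_a})$ fails the property.

\begin{lemma}\label{unlucky}
For large $R\le n^*$, the expected total length of the unlucky intervals of length $R$ is at most $Cn/R$, where $C$ depends on neither $n$ nor $R$.
\end{lemma}

\begin{proof}
Let $\mathcal O_R$ be the set of occupied squares of side $R$ above intervals that have no crowded strict ancestor. Reveal these sets from the largest scale down. At scale $R'$, at most $Mn^*/R'$ squares are subdivided, each with at most $2^4$ outcomes. So $\mathcal O_R$ has at most $2^{4Mn^*/R}$ possible values.

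Suppose that there are $F$ unlucky intervals, and choose witnessing squares for each. By Lemma \ref{rows}, the windows of one witness overlap those of boundedly many others. So we can select at least $F/C$ witnesses that involve pairwise disjoint sets of letters. There are at most $e^{Cn/R}$ possible selections, since for each value of $\mathcal O_R$ there are at most $(1+(2M)^a)^{n^*/R}$. For a fixed selection the failures are independent. Hence
\[
\prob[F\ge t]\le\exp(Cn/R-tR/C),\qquad t>0 .
\]
Integrating and using $R\le2n$ gives $\E[F]\le Cn/R^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Fix $\eta$ from Lemma \ref{unstable}. We will choose $m$, then $M$, then a power of two $r\ge2m$. Let $\cU$ be the set of integers that lie in $9B$ for some bad $B$ of length at least $r$.

If $i\notin\cU$, then every dyadic interval of length at least $r$ that contains $i$ is tame, and neither it nor its neighbours are crowded. This gives a), and Lemma \ref{unlucky} gives b). It remains to bound $|\cU|$.

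If $B\subset9B''$ and $|B|<|B''|$, then $18B\subset18B''$. So $\cU$ is covered by the intervals $18B$ with $B$ tame, bad and of length at least $r$. These intervals $B$ are pairwise disjoint, and we must show that their total length is small. At most one of them contains $n$. That one is crowded, so its length is at most $n/M$, and we discard it.

\emph{Step 1: typical behaviour.} Call a block $I$ \emph{ordinary} if $U(X_I)$ and $V(X_I)$ are within $\eta m/4$ of their means and, for each $y\le2Hm$, the set
\begin{equation}\label{cheap}
\{z\in\A^y:\ d(X_I,z)<\gamma(m,y)-\eta m/4\}
\end{equation}
has probability at most $\frac12e^{-\sqrt m}$. By \eqref{gamma}, \eqref{mcd} and Markov's inequality, a block is ordinary with probability tending to one as $m\to\infty$.

Take $b=H+1$. We use two likely properties. The first has $a=1$. It says that in both words, each factor of length $R/4$ contains every word of length $\lceil R/H\rceil$ as a subsequence.

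The second has $a=\lfloor M/(2b+1)\rfloor$ and concerns only the $a$ words from $Y$. Put $t=R/m$, and call a subset of $\A^y$ \emph{thin} if its probability is at most $e^{-\sqrt m}$. Choose consecutive factors $z_{1,l},\dots,z_{t,l}$, possibly empty, in the $l$-th word. Choose also thin sets $Z_{h,y}\subset\A^y$ for $h\le t$ and $y\le2Hm$. The property says that, for all such choices, fewer than $at/4$ pairs $(h,l)$ satisfy $z_{h,l}\in\bigcup_yZ_{h,y}$.

There are at most $(Cm)^{2t}$ choices of factors in each word, where $C$ depends only on $H$. There are at most $C_m^t$ choices of thin sets, where $C_m$ does not depend on $a$, and at most $2^{at}$ sets of pairs. So the property fails with probability at most
\[
C_m^t\Bigl(2(Cm)^2e^{-\sqrt m/4}\Bigr)^{at}\le e^{-R/m},
\]
provided that first $m$ and then $M$ are large. It is therefore likely.

\emph{Step 2: bad intervals contain unstable blocks.} Let $B=[i,i+R)$ be tame and bad, with $R\ge r$ and $i+R\le n$. Suppose that it is not unlucky for either property. We claim that at least a quarter of the blocks in $(i,i+R]$ are unstable or not ordinary. Put $x=X_{(i,i+R]}$. We assume $m$ so large that $K\le\eta m/4$.

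Suppose first that $B$ is flat, so that under some path of $\cP$ the factor $z$ facing $x$ has $|z|\le R/H$. Replacing one block of $x$ leaves a factor of length $R/4$ untouched. So $z$ is a subsequence both before and after the replacement, and $d_U$ vanishes both times. Hence
\[
d(X^{I,w},Y)\le d(X,Y)+K+U(w)-U(X_I).
\]
Taking $|w|=m-\sigma m$ shows that every ordinary block is unstable.

Suppose next that $|z|\ge HR$ for some path of $\cP$. The first $HR$ letters of $z$ lie in the window of an occupied square above $B$, so they contain every word of length $2R$ as a subsequence. Now $d_V$ vanishes before and after the replacement, and
\[
d(X^{I,w},Y)\le d(X,Y)+K+V(X_I)-V(w).
\]
Taking $|w|=m+\sigma m$ shows again that every ordinary block is unstable.

In the remaining case, $B$ is crowded and $|z|<HR$ for all paths of $\cP$. Choose $a$ occupied squares $B\times B_l$ with disjoint $\hat B_l$, and a path $\pi_l\in\cP$ through each. Let $z_{h,l}$ be the factor that faces the $h$-th block under $\pi_l$. It lies in $Y_{\hat B_l}$. At least half of these factors have length at most $2Hm$. Let $Z_{h,y}$ be the set of those words $z_{h,l}$, $l\le a$, that have length $y$. Apply the second property to those of these sets that are thin. We find that for at least a quarter of the indices $h$, some $Z_{h,y}$ with $y\le2Hm$ is not thin.

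Let $I$ be an ordinary block with such an index. Removing the words \eqref{cheap} from $Z_{h,y}$ leaves a set $Z$ of probability at least $\frac12e^{-\sqrt m}$. By \eqref{mcd}, the Hamming distance from a random word $z'$ of length $y$ to $Z$ has mean $O(m^{3/4})$. Take $k$ from \eqref{sigma}, and couple $w$ and $z'$ so that one is a prefix of the other. By \eqref{metric}, for large $m$ there is, with probability at least $1/2$, a word $z\in Z$ with $d(w,z)\le\tau(k,y)+\eta m/4$. Following the path $\pi_l$ to which $z$ belongs, we obtain
\begin{align*}
d(X^{I,w},Y)&\le d(X,Y)+K+d(w,z)-d(X_I,z)\\
&\le d(X,Y)+\tau(k,y)-\gamma(m,y)+\eta m .
\end{align*}
By \eqref{sigma} this implies \eqref{gain}. So $I$ is unstable, which proves the claim.

\emph{Step 3: conclusion.} Let $\epsilon_m$ be the upper limit, as $n\to\infty$, of the expected proportion of blocks that are unstable or not ordinary. By Lemma \ref{unstable} and Step 1, $\epsilon_m\to0$. Summing the bound of Lemma \ref{unlucky} over the powers of two $R\ge r$, we get
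\[
\limsup_{n\to\infty}\frac{\E|\cU|}{n}\le18\Bigl(4\epsilon_m+\frac1M+\frac{C(m,M)}r\Bigr).
\]
This is at most $\delta$ if $m$, $M$ and $r$ are chosen large, in that order.
\end{proof}

\end{document}
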